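# Continuity and large deviations in uniform and Hölder norms for stochastic porous medium equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** R. Zhang proved a small-noise large deviation principle (LDP) in $L^1(0,T;L^1(\mathbb T^d))$ for porous medium type equations with nonlinear multiplicative noise. Under weaker hypotheses, we show that the solutions are continuous at positive times, and that the LDP holds in $C([0,T];L^{m+1})$ and in the locally uniform topology. For the porous medium operator it holds in Hölder norms. We also treat $L^1$ initial data and, in dimension one, multiplicative space-time white noise. The main tool is a pathwise continuity estimate for degenerate diffusions with distributional forcing.

## 1. Introduction

Let $\beta=(\beta_i)_{i\ge1}$ be independent Brownian motions. For $\varepsilon\in(0,1]$ consider

$$du^\varepsilon=\Delta A(u^\varepsilon)\,dt+\sqrt\varepsilon\,g(x,u^\varepsilon)\cdot d\beta\qquad\text{on }[0,T]\times\mathbb T^d. \tag{1.1}$$

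The model case is $A(r)=|r|^{m-1}r$ with $m>1$.

### Previous results

Röckner–Wang–Wu [RWW] and Liu [L] proved LDPs in $C([0,T];H^{-1})$ by monotonicity. That method does not cover general nonlinear $g$. For such $g$, Dareiotis, Gerencsér and Gess [DGG1] proved well-posedness of entropy solutions. Zhang [Z] then proved the LDP in $L^1(0,T;L^1)$, for data in $L^{m+1}$ and $g$ Lipschitz in both variables. To my knowledge this is still the best result for (1.1) with general nonlinear $g$. The same topology is used for conservation laws in [DWZZ] and in the recent paper [LZ].

Known regularity results include supremum bounds [DG] and fractional Sobolev estimates [GH]. Continuity is known for linear multiplicative noise, through a change of unknown [G], and for uniformly parabolic equations [HWW, OW]. For space-time white noise on an interval, [DGG2] constructs martingale solutions with Sobolev regularity below the continuity threshold, and leaves uniqueness for Lipschitz coefficients open. I know of no continuity theorem for (1.1) with general nonlinear $g$, and no LDP for general multiplicative white noise.

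### Setting

Fix $m>1$ and $K\ge1$, and put $p=m+1$. We assume:

**(A)** $A\in C^1(\mathbb R)$, $A(0)=0$ and $0\le A'(r)\le K(1+|r|)^{m-1}$. Moreover $A'(r)\ge1/K$ for $|r|\ge1$, and $A(r)-A(s)\ge(r-s)^m/K$ for $0\le r-s\le1$.

**(G)** $g:\mathbb T^d\times\mathbb R\to\ell^2$ is measurable, $|g(x,r)|\le K(1+|r|)$, and $|g(x,r)-g(x,s)|\le\varrho(|r-s|)$. Here $\varrho$ is continuous, concave and increasing, with $\varrho(0)=0$ and $\int_0^1dr/\varrho(r)=\infty$.

For Hölder estimates we also use:

**(R)** For every compact interval $J$ and all $s<r$ in $J$,
$$A(r)-A(s)\ge K^{-1}\big((r-s)/|J|\big)^m\,|J|\max_JA'.$$

Condition (R) holds whenever $A'(r)\asymp|r|^{m-1}$. Indeed, with $\mu=|r|\vee|s|$, we have $A(r)-A(s)\ge c(r-s)\mu^{m-1}$ and $\max_{y\in J}|y|\le3\mu|J|/(r-s)$.

Put $a=\sqrt{A'}$ and $\Psi(r)=\int_0^ra$. The conditions on the coefficients in **Hypothesis H** of [Z] are:

- $A$ is differentiable, odd and strictly increasing.
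- $a(0)\le K$, $|a'(r)|\le K|r|^{(m-3)/2}$ for $r\neq0$, and $a(r)\ge1/K$ for $|r|\ge1$.
- $K|\Psi(r)-\Psi(s)|$ is at least $|r-s|$ if $|r|\vee|s|\ge1$, and at least $|r-s|^{(m+1)/2}$ otherwise.
- $g$ has linear growth and is $K$-Lipschitz in $(x,r)$.

These imply (A) and (G) with a larger $K$: integrate the bound on $a'$, and use $(r-s)(A(r)-A(s))\ge(\Psi(r)-\Psi(s))^2$.

Solutions are entropy solutions in the sense of [DGG1, Definition 2.1], which [Z] identifies with kinetic solutions. Write $\Pi_\tau=[\tau,T]\times\mathbb T^d$. We use only the following consequences of the definition. The process $u$ is predictable, $u\in L^p(\Omega\times\Pi_0)$, and $\Psi(u)\in L^2(\Omega\times(0,T);H^1)$. For $\phi\in C^\infty(\mathbb T^d)$, almost surely for a.e. $t$,

$$\langle u(t)-u_0,\phi\rangle=\int_0^t\langle A(u),\Delta\phi\rangle\,ds+\sqrt\varepsilon\int_0^t\langle g(u),\phi\rangle\cdot d\beta. \tag{1.2}$$

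For convex $S\in C^2$ with $S''$ compactly supported, and $0\le\varphi\in C^1([0,T])$, almost surely for a.e. $t$,

$$\begin{aligned}\varphi(t)\!\int\! S(u(t))+\int_0^t\!\!\int\varphi S''(u)|\nabla\Psi(u)|^2\le{}&\varphi(0)\!\int\! S(u_0)+\int_0^t\!\!\int\Big(\varphi'S(u)+\frac\varepsilon2\varphi S''(u)|g(u)|^2\Big)\\&+\sqrt\varepsilon\int_0^t\varphi\,\langle S'(u),g(u)\rangle\cdot d\beta.\end{aligned} \tag{1.3}$$

Under Hypothesis H, entropy solutions with data in $L^p$ exist and are unique. They satisfy $\mathbb E\|u(t)-\tilde u(t)\|_1\le\|u_0-\tilde u_0\|_1$ for a.e. $t$ [DGG1, Theorem 2.1]. Under (A) and (G) alone we do not claim well-posedness, and our results apply to any family of entropy solutions.

Space-time Hölder norms refer to the distance $|t-t'|^{1/2}\vee|x-x'|$. Let $c^\alpha$ be the closure of the smooth functions in $C^\alpha$, with $c^0=C$. Define the separable Fréchet space

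$$E^{q,\alpha}=C([0,T];L^q(\mathbb T^d))\cap\bigcap_{\tau>0}c^\alpha(\Pi_\tau).$$

For $h\in\mathcal H=L^2(0,T;\ell^2)$, the skeleton equation and the rate function are

$$\partial_tu^h=\Delta A(u^h)+g(x,u^h)\cdot h,\quad u^h(0)=u_0,\qquad I(u)=\inf\{\tfrac12\|h\|_{\mathcal H}^2:u=u^h\}. \tag{1.4}$$

All LDPs have speed $1/\varepsilon$.

### New results

**Theorem 1.** Assume (A) and (G). Let $u^\varepsilon$ be entropy solutions with deterministic data $u_0^\varepsilon\to u_0$ in $L^p$. For each $h\in\mathcal H$ the skeleton equation has exactly one distributional solution in $E^{p,0}$. In each case below, $u^\varepsilon$ has a version with paths in $\mathcal X$ and satisfies the LDP in $\mathcal X$ with good rate function $I$.

- (a) $\mathcal X=E^{p,0}$.
- (b) $\mathcal X=C([0,T]\times\mathbb T^d)$, if $u_0^\varepsilon\to u_0$ in $C(\mathbb T^d)$.
- (c) $\mathcal X=E^{p,\alpha}$ for some $\alpha=\alpha(d,m,K)>0$, if (R) holds.
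- (d) $\mathcal X=c^\alpha([0,T]\times\mathbb T^d)$ for some $\alpha=\alpha(d,m,K,\gamma)>0$, if (R) holds and the data are bounded in $C^\gamma(\mathbb T^d)$ for some $\gamma>0$.

Part (a) contains Zhang's theorem, by the contraction principle and uniqueness of rate functions. It also gives LDPs for point values $u^\varepsilon(t,x)$ and for $\max_xu^\varepsilon(t,x)$ at $t>0$, which the $L^1$ topology does not control.

**Theorem 2 ($L^1$ data).** Let $A,g$ satisfy Hypothesis H, and let $u_0\in L^1$. The entropy and skeleton solutions with data $u_0^n=(-n)\vee(u_0\wedge n)$ converge in $C([0,T];L^1)$, the former in probability. Call the limits $u^\varepsilon$ and $u^h$. Then $u^\varepsilon$ satisfies the LDP with good rate function $I$ in $E^{1,0}$. Under (R) it does so in $E^{1,\alpha}$ for some $\alpha>0$.

Space-time white noise corresponds to $d=1$ and $g^i(x,r)=\sigma(x,r)e_i(x)$, with $(e_i)$ an orthonormal basis of $L^2(\mathbb T)$. A *martingale solution* is a predictable process on some stochastic basis that lies a.s. in $L^p(\Pi_0)$ and satisfies (1.2).

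**Theorem 3 (white noise).** Let $A(r)=|r|^{m-1}r$. Let $\sigma$ be continuous with $|\sigma(x,r)|\le K(1+|r|)$, and let $u_0^\varepsilon\to u_0$ in $C(\mathbb T)$.

1. Continuous martingale solutions exist, and each is locally Hölder continuous for $t>0$. If $\sigma$ is bounded, every martingale solution has a continuous version.
2. If $\inf\sigma>0$, every family of continuous martingale solutions satisfies the LDP in the spaces (b) and (c) of Theorem 1, and in (d) for data bounded in $C^\gamma$. The good rate function is
$$I(u)=\frac12\int_0^T\!\!\int_{\mathbb T}\Big|\frac{\partial_tu-\partial_x^2A(u)}{\sigma(x,u)}\Big|^2$$
if $u(0)=u_0$ and the numerator is in $L^2$, and $I(u)=\infty$ otherwise.

Remark 6.2 shows that the condition $\inf\sigma>0$ cannot simply be omitted. We do not optimize the Hölder exponents.

These results rest on a deterministic estimate. Put $Q_r(t,x)=(t-r^2,t]\times B_r(x)$ and $Q_r=Q_r(0,0)$.

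**Theorem 4.** Assume (A). Let $\gamma\in(0,1]$ and $\Lambda\ge1$. Suppose that $|u|\le\Lambda$, that $Z_1,Z_2$ have $C^\gamma$ seminorms at most $\Lambda$, and that

$$\partial_t(u-Z_1)=\Delta(A(u)-Z_2) \tag{1.5}$$

in distributions in $Q_1$. Then $u$ has a version on $Q_{1/2}$ with a modulus of continuity $\omega$ depending only on $d,m,K,\gamma,\Lambda$. Under (R), one can take $\omega(r)=Cr^{\alpha_*}$ with $\alpha_*=\alpha_*(d,m,K,\gamma)>0$.

Equation (1.1) takes the form (1.5) when $Z_1=Z_2$ is the stochastic convolution of its noise with the *linear* heat semigroup.

The proofs adapt several known ideas. Section 2 gives a short proof of classical facts [DF, DV], and its use of radial comparison follows DiBenedetto–Vespri. Section 3 combines Oleinik's time-integrated test function (see [V]) with a Campanato-type comparison; see [OW] for a Campanato approach in a nondegenerate setting. Lemma 4.2 is a stochastic De Giorgi iteration in the spirit of [HWW]. Section 6 uses the classical scheme of exponential martingales and tilting.

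## 2. The unforced equation

We freely use solvability, regularity and comparison for smooth uniformly parabolic equations [LSU, Ch. V]. The mean of $f$ over $Q$ is written $\operatorname{avg}_Qf$.

**Lemma 2.1.** Let $\Phi\in C^\infty([0,1])$ satisfy $\Phi(0)=0$, $0<\Phi'\le L$, and $\Phi(r)-\Phi(s)\ge(r-s)^m/L$ for $s<r$. Let $v:Q_1\to[0,1]$ be a smooth solution of $\partial_tv=\Delta\Phi(v)$. Put $\kappa=1/(2m(d+2)+1)$. There are $C$ and $\rho,\delta\in(0,1)$, depending only on $d,m,L$, such that:

1. $\sup_{Q_{1/2}}(v-k)_\pm\le C\big(\operatorname{avg}_{Q_1}(v-k)_\pm\big)^\kappa$ for all $k\in[0,1]$.
2. $\operatorname{osc}_{Q_\rho}v\le1-\delta$.

*Proof.* The hypotheses are invariant under the symmetry $v\mapsto1-v$, $\Phi\mapsto\Phi(1)-\Phi(1-\cdot)$. For a level $k$ put
$$w=(\Phi(v)-\Phi(k))_+,\qquad F_k(r)=\int_k^r(\Phi(s)-\Phi(k))_+\,ds.$$
For any cutoff $\zeta$,

$$\frac d{dt}\int F_k(v)\zeta^2+\int|\nabla(\zeta w)|^2=\int\big(w^2|\nabla\zeta|^2+2F_k(v)\zeta\,\partial_t\zeta\big). \tag{2.1}$$

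Both $w$ and $F_k(v)$ are at most $L\mathbf 1_{\{v>k\}}$.

**Part 1.** By symmetry it suffices to show that $\int_{Q_1}(v-k)_+\le c\eta^{1/\kappa}$ implies $v\le k+2\eta$ on $Q_{1/2}$. We may assume $k+2\eta<1$. Set
$$k_j=k+\eta(2-2^{-j}),\quad r_j=\tfrac12+2^{-j-1},\quad y_j(t)=|\{v(t)>k_j\}\cap B_{r_j}|,\quad Y_j=\int_{-r_j^2}^0y_j\,dt.$$

Use (2.1) at level $k_j$, with a cutoff between $Q_{r_{j+1}}$ and $Q_{r_j}$. On $\{v>k_{j+1}\}$, both $w^2$ and $F_{k_j}(v)$ are at least $c(2^{-j}\eta)^{2m}$. The embedding $H_0^1(B_1)\subset L^{2(d+1)/d}$ then gives, on the time interval $(-r_{j+1}^2,0]$,
$$\sup y_{j+1}+\int y_{j+1}^{d/(d+1)}dt\le C4^{(m+1)j}\eta^{-2m}Y_j.$$
Hence $Y_{j+1}\le(C4^{(m+1)j}\eta^{-2m}Y_j)^{1+1/(d+1)}$. Thus $Y_j\to0$ provided $Y_0\le c\eta^{2m(d+2)}$. Since $Y_0\le\eta^{-1}\int_{Q_1}(v-k)_+$, Part 1 follows.

**Part 2.** *Step 1: a ball on which $v$ avoids one endpoint.* We claim that, for some $r_0=r_0(d,m,L)\in(0,1)$, every solution on $Q_2$ admits $(t_1,x_1)\in Q_1$ such that

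$$v(t_1)\ge\tfrac14\ \text{ on }B_{r_0}(x_1)\qquad\text{or}\qquad v(t_1)\le\tfrac34\ \text{ on }B_{r_0}(x_1). \tag{2.2}$$

Let $v_\ell$ be the spatial mollification of $v$ at scale $\ell\le1/2$. Identity (2.1) with $k=0$ bounds $\nabla\Phi(v)$ in $L^2(Q_{3/2})$. The lower bound on increments of $\Phi$ then gives $\|v-v_\ell\|_{L^1(Q_1)}\le C\ell^{1/m}$. Also $|\nabla v_\ell|\le C/\ell$ and $|\partial_tv_\ell|\le C/\ell^2$.

Take $r=\ell^2$. The cylinder $Q_1$ contains at least $cr^{-d-2}$ disjoint cylinders $Q_r(z)$. On one of them, $\operatorname{avg}_{Q_r(z)}|v-v_\ell(z)|\le C\ell^{1/m}$. For small $\ell$, Part 1 gives $|v-v_\ell(z)|\le1/4$ on $Q_{r/2}(z)$. This proves (2.2).

*Step 2: spreading.* Fix a nonzero, smooth, radially nonincreasing $\chi$ with $0\le\chi\le\frac14\mathbf 1_{B_{r_0}}$. Let $\underline v$ solve the equation on $(0,\infty)\times B_5$, with datum $\chi$ and zero boundary values. Comparison with its reflections in hyperplanes shows that $\underline v(t)$ is radially nonincreasing. By Poincaré's inequality,
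$$\frac d{dt}\int F_0(\underline v)=-\int|\nabla\Phi(\underline v)|^2\le-c\Big(\int\underline v\Big)^{2m}.$$
So $\int\underline v(t^*)\le\frac12\int\chi$ at some time $t^*\le T_0=T_0(d,m,L)$.

The radial function $W=\int_0^{t^*}\Phi(\underline v)\,dt$ vanishes on $\partial B_5$ and solves $-\Delta W=\chi-\underline v(t^*)$. Therefore $-|\partial B_r|W'(r)\ge\frac12\int\chi$ for $4\le r\le5$, and so $W(4)\ge c$. By radial monotonicity there is $t'\le T_0$ with $\Phi(\underline v(t'))\ge c_1:=c/T_0$ on $B_4$.

*Step 3: conclusion.* By scaling, it suffices to show that a solution on $Q_{T_0+6}$ has oscillation at most $1-\delta$ on $Q_1$. Apply Step 1 in $Q_2(-T_0-1,0)$. By symmetry, assume the first alternative. Step 2 and comparison give $t_2\in[-T_0-2,-1]$ with $\Phi(v(t_2))\ge c_1$ on $B_4(x_1)$.

Let $\psi$ be the first Dirichlet eigenfunction of this ball, with eigenvalue $\lambda$ and maximum $1$. The function $\Phi(v)$ solves $\partial_t\theta=\Phi'(v)\Delta\theta$. Since $\Phi'\le L$, the function $c_1e^{-L\lambda(t-t_2)}\psi$ is a subsolution of this linear equation. As $B_1\subset B_2(x_1)$, we get $v\ge\Phi(v)/L\ge\delta$ on $Q_1$. ∎

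Let $A_n(r)=(A*\psi_n)(r)+r/n$, where $\psi_n$ is a mollifier at scale $1/n$. On each bounded interval, $0<A_n'\le C$ and $A_n(r)-A_n(s)\ge c(r-s)^m$ for $s<r$, uniformly in $n$. The inverses $A_n^{-1}$ are locally bounded, uniformly in $n$. Condition (R) passes to $A_n$, since it is preserved by translations and positive linear combinations.

A *regular solution* is a smooth solution of $\partial_tv=\Delta A_n(v)$ for some $n$.

**Lemma 2.2.** Let $L\ge1$, and let $v$ be a regular solution on $Q_1$ with $|v|\le L$. Then Lemma 2.1(1) holds for $|k|\le L$, and $\operatorname{osc}_{Q_r}v\le\omega_0(r)$. The constant and the modulus $\omega_0$ depend only on $d,m,K,L$. Under (R), one can take $\omega_0(r)=Cr^{\alpha_0}$ with $\alpha_0=\alpha_0(d,m,K)>0$.

*Proof.* Suppose that $v$ takes values in $[s,s+\ell]$ on $(-r^2/\lambda,0]\times B_r$. Then $(v(r^2t/\lambda,rx)-s)/\ell$ solves the equation of Lemma 2.1 with
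$$\Phi(y)=\frac{A_n(s+\ell y)-A_n(s)}{\lambda\ell}.$$
Taking $\lambda=r=1$ and the interval $[-L,L]$ proves the first claim.

If $\lambda=1$ and $\ell\ge\eta$, Lemma 2.1 applies with constants depending only on $d,m,K,L,\eta$. A bounded number of applications of its Part 2 brings the oscillation below $\eta$. This gives $\omega_0$.

Assume (R). If $\lambda$ is the maximum of $A_n'$ on $[s,s+\ell]$, Lemma 2.1 applies with constant $K$. Let $\rho,\delta$ be the resulting constants, and put
$$b=K^{-1}(1-\delta)^{m-1},\qquad r_j=K^{-1/2}(\rho\sqrt b)^j.$$
We construct nested intervals $J_j$ of length $2L(1-\delta)^j$, with $J_0=[-L,L]$, such that $v\in J_j$ on
$$\mathcal C_j=(-r_j^2/\lambda_j,0]\times B_{r_j},\qquad\lambda_j=\max_{J_j}A_n'.$$
We have $\mathcal C_0\subset Q_1$ because $\lambda_0\ge1/K$. Given $J_j$, Lemma 2.1(2) provides $J_{j+1}\subset J_j$ containing the values of $v$ on $(-\rho^2r_j^2/\lambda_j,0]\times B_{\rho r_j}$. By (R), $\lambda_{j+1}\ge b\lambda_j$, so this cylinder contains $\mathcal C_{j+1}$. Finally $\lambda_j\le C$ gives $Q_{cr_j}\subset\mathcal C_j$, and the power bound follows. ∎

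## 3. Proof of Theorem 4

Put $\nu=1/(m(m+1))$. Constants in this section may depend on $d,m,K,\gamma,\Lambda$.

**Lemma 3.1.** There are $L,C$ with the following property. Let $u$ solve (1.5) on $Q_{3r}(z)$, with $|u|\le\Lambda$. Suppose that $Z_1,Z_2$ have oscillation at most $\eta\in(0,\Lambda]$ there. Then there is a regular solution $v$ on $Q_r(z)$ with
$$|v|\le L,\qquad\operatorname{avg}_{Q_r(z)}|u-v|\le C\eta^\nu.$$

*Proof.* By scaling and subtracting constants, take $r=1$, $z=0$ and $|Z_1|,|Z_2|\le\eta$. Let $U$ and $\Theta$ be space-time mollifications of $u-Z_1$ and $A(u)-Z_2$, using only earlier times. They are smooth and bounded on $\overline{Q_2}$, and $\partial_tU=\Delta\Theta$.

Since $|A(u)-Z_2-A(u-Z_1)|\le C\eta$, we can fix the mollification scale and $n$ so that
$$\int_{Q_2}|\Theta-A_n(U)|\le C\eta.$$
Put $V=A_n^{-1}(\Theta)$. Then $|U|,|V|\le L$ and $|U-V|^m\le C|\Theta-A_n(U)|$. Choose $s\in(-4,-1)$ such that $y=(U-V)(s)$ satisfies $\|y\|_{L^1(B_2)}\le C\eta^{1/m}$.

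Let $v$ solve $\partial_tv=\Delta A_n(v)$ on $D=(s,0]\times B_2$, with $v=V$ on the parabolic boundary. Then $|v|\le L$ and $\Theta-A_n(v)\in L^2(s,0;H_0^1(B_2))$. The function
$$W(t)=\int_s^t(\Theta-A_n(v))\,dt'$$
satisfies $\Delta W=U-v-y$. Multiplying by $\partial_tW$ gives
$$\int_D(U-v-y)(\Theta-A_n(v))=-\tfrac12\|\nabla W(0)\|_{L^2(B_2)}^2\le0.$$
Consequently
$$c\int_D|U-v|^{m+1}\le\int_D(U-v)(A_n(U)-A_n(v))\le C\|y\|_{L^1}+C\int_D|\Theta-A_n(U)|\le C\eta^{1/m}.$$
We may also take the mollification scale so small that $\|U-u\|_{L^1(Q_1)}\le C\eta$. The lemma follows. ∎

*Proof of Theorem 4.* Let $z\in Q_{1/2}$ be a Lebesgue point of $u$ for the cylinders $Q_r(z)$; almost every point is one. Put $\mu=\gamma\nu$. For each $r\le1/6$, Lemma 3.1 gives a regular solution $v_r$ with $\operatorname{avg}_{Q_r(z)}|u-v_r|\le Cr^\mu$.

We claim that for $|k|\le L$ and $r\le1/6$,

$$|u(z)-k|\le C\big(\operatorname{avg}_{Q_r(z)}|u-k|+r^\mu\big)^\kappa. \tag{3.1}$$

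Put $r_j=2^{-j}r$, $k_0=k$, and
$$k_{j+1}=k_j\vee\sup_{Q_{r_{j+1}}(z)}v_{r_j},\qquad e_j=\operatorname{avg}_{Q_{r_j}(z)}(u-k_j)_+.$$
Then $|k_j|\le L$. Also $e_{j+1}\le Cr_j^\mu$, because $(u-k_{j+1})_+\le|u-v_{r_j}|$ on $Q_{r_{j+1}}(z)$. Lemma 2.2 gives $k_{j+1}-k_j\le C(e_j+r_j^\mu)^\kappa$. Summing,
$$\lim_jk_j\le k+C(e_0+r^\mu)^\kappa.$$
Since $e_j\to0$, we have $u(z)\le\lim_jk_j$. The lower bound is symmetric, so (3.1) holds.

Now let $z,z'\in Q_{1/2}$ be Lebesgue points at a small distance $r$, with $z$ the later one. Both $Q_r(z)$ and $Q_r(z')$ lie in $Q_{2r}(z)$. Put
$$\vartheta=\frac{\mu}{2(d+2+\mu)},\qquad\bar r=r^{1-\vartheta},\qquad k=v_{\bar r}(z).$$
By Lemma 2.2,
$$\operatorname{avg}_{Q_{2r}(z)}|u-k|\le C(\bar r/r)^{d+2}\bar r^{\mu}+\omega_0(2r/\bar r)=Cr^{\mu/2}+\omega_0(2r^\vartheta).$$
Applying (3.1) at $z$ and at $z'$ yields
$$|u(z)-u(z')|\le C\big(r^{\mu/2}+\omega_0(2r^\vartheta)\big)^\kappa.$$
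Under (R) this is a Hölder bound with $\alpha_*=\kappa\min(\mu/2,\alpha_0\vartheta)$. ∎

**Corollary 3.2 (initial time).** Let $u_0\in C(\mathbb T^d)$. On $[0,T']\times\mathbb T^d$ suppose that
$$u(t)=u_0+Z_1(t)+\Delta\int_0^t(A(u)-Z_2)\,ds,\qquad Z_1(0)=Z_2(0)=0.$$
Suppose that $|u|$, $|u_0|$, $[Z_1]_{C^\gamma}$ and $[Z_2]_{C^\gamma}$ are at most $\Lambda$. Then $u$ has a modulus of continuity on $[0,T']\times\mathbb T^d$. It depends only on $d,m,K,\gamma,\Lambda$ and a modulus for $u_0$, and not on $T'$. If (R) holds and $[u_0]_{C^\gamma}\le\Lambda$, it is $Cr^{\alpha_*}$.

*Proof.* Put $u(t)=u_0$ for $t<0$, and $\hat Z_i(t)=Z_i(t_+)+e^{t_+\Delta}A(u_0)$. Then (1.5) holds with $\hat Z_i$ on $(-\infty,T')\times\mathbb T^d$. If $u_0\in C^\gamma$, then $\hat Z_i\in C^\gamma$, and Theorem 4 applies directly.

In general the $\hat Z_i$ have some modulus $\omega_1$. Theorem 4 covers positive times, so it suffices to show that $\|u(t)-u_0\|_\infty\to0$ at a uniform rate. Let $z=(r^2,x)$ and $a,b\in(0,1/2)$. Theorem 4, rescaled to $Q_r(z)$, gives $|u-u(z)|\le\omega(a)$ on $Q_{ar}(z)$.

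For small $r$, apply Lemma 3.1 at radius $2r/b$ with $\hat Z_i$, and then Lemma 2.2. We obtain a constant $k$ with
$$e:=\operatorname{avg}_{Q_{2r}(z)}|u-k|\le\omega_0(b)+Cb^{-d-2}\omega_1(12r/b)^\nu.$$
Three quarters of $Q_{2r}(z)$ lies in $\{t\le0\}$, where $u=u_0$. Hence
$$|u(z)-u_0(x)|\le\omega(a)+Ca^{-d-2}e+\operatorname{osc}_{B_{2r}(x)}u_0.$$
Choose first $a$, then $b$, then $r$ small. ∎

## 4. Exponential tightness under (A) and (G)

In this section $u=u^\varepsilon$ has datum $u_0$. We say that a statement holds *$R$-surely* if it fails with probability at most $e^{-R/\varepsilon}$, where $R\ge1$. Constants never depend on $\varepsilon$. If the $n$-th of a sequence of statements holds $(R+n)$-surely, $n\ge1$, then they hold simultaneously $R$-surely.

A continuous local martingale $N$ with $N_0=0$ satisfies

$$\mathbb P(\exists t:\ N_t\ge a,\ \langle N\rangle_t\le b)\le e^{-a^2/(2b)}. \tag{4.1}$$

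Summing this bound over dyadic time intervals gives $C_R$ such that, $R$-surely,

$$\langle N\rangle_t\le C\varepsilon t\ \text{ for all }t\le T\quad\Longrightarrow\quad|N_t|\le C_Rt^{1/4}\ \text{ for all }t\le T. \tag{4.2}$$

**Lemma 4.1.** $R$-surely, for a.e. $t$,
$$1+\|u(t)\|_p^p\le(1+\|u_0\|_p^p)\exp(C_Rt^{1/4}).$$

*Proof.* Let $\chi$ be a smooth even cutoff, nonincreasing on $\mathbb R_+$, equal to $1$ on $[-1,1]$ and supported in $[-2,2]$. Define $S_n$ by $S_n(0)=S_n'(0)=0$ and $S_n''(r)=p(p-1)|r|^{p-2}\chi(r/n)$. Then $S_n\uparrow|r|^p$, and uniformly in $n$,
$$(1+|r|)|S_n'|+(1+|r|)^2S_n''\le C(1+S_n).$$
Put $Y=1+\int S_n(u)$. By (1.3), for a.e. $t$,
$$Y_t\le X_t:=1+\|u_0\|_p^p+C\int_0^tY\,ds+N_t,\qquad d\langle N\rangle\le C\varepsilon Y^2dt.$$
The process $X\ge1$ is continuous. Itô's formula gives $\log X_t\le\log X_0+Ct+\int_0^tdN/X$. Apply (4.2) to the last term, and let $n\to\infty$ monotonically. ∎

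In particular, $u\in L^\infty(0,T;L^2)$ a.s. Hence (1.3) extends to $S(r)=(\pm r-k)_+^2$, $k\ge1$, by approximating $S''$ from below. Since $\Psi'\ge K^{-1/2}$ outside $(-1,1)$, we also have

$$|\nabla(\pm u-k)_+|^2\le K\mathbf 1_{\{\pm u>k\}}|\nabla\Psi(u)|^2. \tag{4.3}$$

**Lemma 4.2.** Given $\tau\in(0,T/2)$, $y>0$ and $R$, there is $\Lambda$, independent of $u_0$, such that $R$-surely
$$\int_\tau^T\|u\|_2^2\,dt\le y\quad\Longrightarrow\quad|u|\le\Lambda\ \text{ a.e. on }\Pi_{2\tau}.$$
For bounded data this also holds with $\tau=0$, with $\Lambda$ depending on a bound for $\|u_0\|_\infty$.

*Proof.* We bound $u$ from above; the lower bound is symmetric. Let $\Lambda\ge2$ and set
$$k_j=\Lambda(1-2^{-j-1}),\quad w_j=(u-k_j)_+,\quad t_j=\tau(2-2^{-j}),\quad U_j=\int_{t_j}^T\|w_j\|_2^2\,dt.$$
On $\{u>k_{j+1}\}$ we have $w_j\ge2^{-j-2}\Lambda$, and so $|g(u)|\le C2^jw_j$.

In (1.3) take $S=(r-k_{j+1})_+^2$. Let $\varphi$ increase from $0$ to $1$ on $[t_j,t_{j+1}]$, with $\varphi'\le C2^j$. If $\tau=0$, take instead $\varphi=1$ and $\Lambda\ge2\|u_0\|_\infty$. By (4.3), for a.e. $t$,
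$$\varphi(t)\|w_{j+1}(t)\|_2^2+K^{-1}\int_0^t\varphi\|\nabla w_{j+1}\|_2^2\,ds\le X_t:=D_t+N_t.$$
Here $D_t=C4^j\int_{t_j\wedge t}^t\|w_j\|_2^2\,ds$. For $C$ large, Cauchy–Schwarz gives $d\langle N\rangle\le\varepsilon X\,dD$.

Let $\lambda\ge2$ and $b>0$. Suppose $D_T\le b$ and $X$ reaches $\lambda b$. At the first such time, $N\ge\lambda b/2$ and $\langle N\rangle\le\varepsilon\lambda b^2$. By (4.1), this event has probability at most $e^{-\lambda/(8\varepsilon)}$.

Put $\theta=2/(d+2)$ and $y_j=32^{-j/\theta}y$. Choose $b=C4^jy_j$ and $\lambda=8(R+j+2)$. Outside an event of probability at most $\frac12e^{-R/\varepsilon}$, for every $j$,
$$U_j\le y_j\quad\Longrightarrow\quad\sup X\le C_R8^jy_j.$$
Use the embedding $L^\infty_tL^2_x\cap L^2_tH^1_x\subset L^{2+4/d}_{t,x}$ and the inequalities of Hölder and Chebyshev. If $U_j\le y_j$, then
$$U_{j+1}\le C\,\sup X\,(4^j\Lambda^{-2}U_j)^\theta\le C_R32^j\Lambda^{-2\theta}y_j^{1+\theta}=C_R\Lambda^{-2\theta}y^\theta y_j.$$
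For large $\Lambda$ this is at most $y_{j+1}$. By induction $U_j\to0$, so $u\le\Lambda$ on $\Pi_{2\tau}$. ∎

**Lemma 4.3.** Let $f$ be predictable. Assume either that $|f(s,x)|_{\ell^2}\le F_s$, or that $d=1$ and $f^i=f_0e_i$ with $|f_0(s,x)|\le F_s$. Put
$$Z(t)=\sqrt\varepsilon\int_0^te^{(t-s)\Delta}f(s)\cdot d\beta(s).$$
For $q\ge q_0:=40(d+2)$ and $t\le T$,
$$\big\|\,\|Z\|_{C^{1/5}([0,t]\times\mathbb T^d)}\big\|_{L^q(\Omega)}\le C\sqrt{q\varepsilon}\Big(\int_0^t\|F_s\|_{L^q(\Omega)}^8\,ds\Big)^{1/8},$$
where $C=C(d,T)$.

*Proof.* Setting $f=0$ after time $t$, we reduce to $t=T$. Let $G_s$ be the heat kernel, with $G_s=0$ for $s\le0$. Take points $(t,x)$ and $(t',x')$ at distance $\delta$, with $t'\le t$. Put
$$k(s)=\|G_{t-s}(x-\cdot)-G_{t'-s}(x'-\cdot)\|^2,$$
with the $L^1$ norm in the first case and the $L^2$ norm in the second.

In both cases the standard kernel bounds give $k(s)\le C(t-s)^{-1/2}$ on $(t',t)$, and
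$$k(s)\le C(t'-s)^{-1/2}\min\{1,\delta^2/(t'-s)\}\quad\text{on }(0,t').$$
Thus $\|k\|_{L^{4/3}}\le C\delta^{1/2}$. The Burkholder–Davis–Gundy inequality, whose constant is $O(\sqrt q)$, and Minkowski's inequality give
$$\|Z(t,x)-Z(t',x')\|_{L^q}^2\le Cq\varepsilon\int k(s)\|F_s\|_{L^q}^2\,ds\le Cq\varepsilon\,\delta^{1/2}\Big(\int\|F_s\|_{L^q}^8\,ds\Big)^{1/4}.$$
Kolmogorov's chaining argument concludes. Its constant is uniform because $\frac14-\frac{d+2}q-\frac15\ge\frac1{40}$. ∎

For bounded $F$, take $q=q_0/\varepsilon$. Chebyshev's inequality gives $\|Z\|_{C^{1/5}}\le C_R$, $R$-surely.

**Proposition 4.4.** Consider any case of Theorem 1. Let the data range over a compact subset of $L^p$, which is compact in $C(\mathbb T^d)$ in case (b) and bounded in $C^\gamma$ in case (d). For each $R$ there is a compact $\mathcal K_R\subset\mathcal X$ such that, $R$-surely, $u$ agrees a.e. with an element of $\mathcal K_R$.

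*Proof.* Fix a small $\tau>0$. By Lemmas 4.1 and 4.2, $|u|\le\Lambda$ on $\Pi_{2\tau}$, $(R+1)$-surely. Define $Z$ with $f=g(x,u)\mathbf 1_{\{|u|\le\Lambda\}}$. It solves $dZ=\Delta Z\,dt+\sqrt\varepsilon f\cdot d\beta$.

On the event that $|u|\le\Lambda$ on $\Pi_{2\tau}$, locality of stochastic integrals and (1.2) give
$$\partial_t(u-Z)=\Delta(A(u)-Z)\quad\text{in }(2\tau,T)\times\mathbb T^d.$$
Lemma 4.3 and Theorem 4 now give, $R$-surely, a deterministic bound and modulus of continuity for $u$ on $\Pi_{3\tau}$. Under (R) they give a $C^{\alpha_*}$ bound, and we choose $\alpha<\alpha_*$.

In cases (b) and (d), take $\tau=0$ and use Corollary 3.2, with exponent $\gamma\wedge\frac15$ in case (d). The Arzelà–Ascoli theorem concludes.

In cases (a) and (c), apply the preceding bounds along a sequence $\tau_n\downarrow0$. It remains to control $u$ near $t=0$. Let $(\phi_n)$ be smooth and dense in $(L^p)^*$. By (1.2), Lemma 4.1 and (4.2), we may also require, for all $t$ and $n$,
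$$|\langle u(t)-u_0,\phi_n\rangle|\le C_{R,n}t^{1/4},\qquad\|u(t)\|_p^p\le\|u_0\|_p^p+C_Rt^{1/4}.$$
Suppose paths $u_j$ obey these bounds, with data converging to $u_0$, and let $t_j\to0$. Then $u_j(t_j)\rightharpoonup u_0$ in $L^p$ and $\limsup\|u_j(t_j)\|_p\le\|u_0\|_p$. By uniform convexity the convergence is strong. So the paths are equicontinuous in $L^p$ at $t=0$, and they form a relatively compact subset of $\mathcal X$. ∎

Letting $R\to\infty$ gives the version with paths in $\mathcal X$. It is Borel measurable because the Polish space $\mathcal X$ injects continuously into $L^1(\Pi_0)$. It satisfies (1.2) for all $t$.

## 5. White noise: existence and exponential tightness

Here $d=1$, $A(r)=|r|^{m-1}r$, and $u_0$ ranges over a compact subset of $C(\mathbb T)$. There is no entropy inequality, so we obtain the supremum bound by scaling.

**Proposition 5.1.** Let $Z\in C^{1/5}([0,T']\times\mathbb T)$ with $Z(0)=0$. The equation
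$$u(t)=u_0+Z(t)+\Delta\int_0^t(A(u)-Z)\,ds$$
has exactly one solution $u=\Gamma(Z)$ in $L^p([0,T']\times\mathbb T)$. It is continuous, and $\|u\|_\infty\le C(1+\|Z\|_{C^{1/5}})$ with $C$ independent of $T'$.

*Proof.* *Uniqueness.* For two solutions, $W=\int_0^t(A(u)-A(\tilde u))\,ds$ satisfies $\Delta W=u-\tilde u$. Mollify in space at scale $\ell$, and multiply by $\partial_tW_\ell$. This gives $\iint(u-\tilde u)_\ell\,(A(u)-A(\tilde u))_\ell\le0$. Let $\ell\to0$, using $u,\tilde u\in L^p$ and $A(u),A(\tilde u)\in L^{p/m}$. Strict monotonicity gives $u=\tilde u$.

*Existence and bound.* The functions $A^\iota(r)=(r^2+\iota)^{(m-1)/2}r$, $0<\iota\le1$, satisfy (A) uniformly. Replace $A$ by $A^\iota$, and mollify $u_0$ and $Z$, keeping $Z(0)=0$. It suffices to prove the bound for the resulting classical solutions. Corollary 3.2 and Arzelà–Ascoli then allow passage to the limit.

Put $\Lambda=\max|u|$ and $\eta=(1+\|u_0\|_\infty+\|Z\|_{C^{1/5}})/\Lambda$. We must bound $\eta$ from below, so assume $\eta\le1$. The function $v(t,x)=\Lambda^{-1}u(\Lambda^{1-m}t,x)$ solves the equation of Corollary 3.2 with nonlinearity $\tilde A=A^{\iota/\Lambda^2}$, datum $u_0/\Lambda$, and
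$$Z_1(t,x)=\Lambda^{-1}Z(\Lambda^{1-m}t,x),\qquad Z_2=\Lambda^{1-m}Z_1.$$
Both have $C^{1/5}$ norm at most $\eta$. Hence $v$ has a modulus of continuity independent of $Z,\iota,\Lambda,T'$. Since $|v|$ attains the value $1$, there is $t_0$ with $\|v(t_0)\|_{H^{-1}}\ge c$.

On the other hand, let $W=\int_0^t(\tilde A(v)-Z_2)\,ds$ and $E=\|\nabla W\|_2^2$. We have $\Delta W=v-Z_1-u_0/\Lambda$, so $E^{1/2}\le C(\|v\|_p+\eta)$. Therefore
$$E'=-2\int\Delta W\,(\tilde A(v)-Z_2)\le-2\|v\|_p^p+C\eta\le-cE^{p/2}+C\eta.$$
As $E(0)=0$, it follows that $E\le C\eta^{2/p}$ at all times. Thus
$$c\le\|v(t_0)\|_{H^{-1}}\le E(t_0)^{1/2}+2\eta\le C\eta^{1/p}.\qquad∎$$

By uniqueness, $\Gamma$ is nonanticipating. By uniqueness and compactness, it is continuous in the supremum norm on balls of $C^{1/5}$.

*Regularity.* Let $u$ be a martingale solution, and suppose that $\sigma$ is bounded or $u$ is continuous. Let $Z$ be the convolution with $f_0=\sigma(x,u)$. By Lemma 4.3 and stopping, $Z\in C^{1/5}$ a.s. Hence $u=\Gamma(Z)$ is continuous. By Theorem 4 it is locally Hölder for $t>0$.

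*Exponential tightness.* Let $\tau_N$ be the first time at which $\|u(t)\|_\infty\ge N$. With $q=q_0/\varepsilon$, put
$$M(t)=\Big\|\sup_{s\le t\wedge\tau_N}\|u(s)\|_\infty\Big\|_{L^q(\Omega)}.$$
Apply Proposition 5.1, and Lemma 4.3 with $f_0=\sigma(u)\mathbf 1_{\{s\le\tau_N\}}$. They give $M(t)^8\le C(1+\int_0^tM^8\,ds)$. By Gronwall's lemma, $M(T)\le C$ uniformly in $N$ and $\varepsilon$.

Thus $\|u\|_\infty+\|Z\|_{C^{1/5}}$ is bounded in $L^{q_0/\varepsilon}(\Omega)$, and so is at most $C_R$, $R$-surely. Theorem 4 and Corollary 3.2 now give the conclusion of Proposition 4.4 in cases (b)–(d).

*Existence.* On successive intervals of length $1/n$, define $u^n=\Gamma(Z^n)$, where $Z^n$ has the delayed coefficient $f_0(s)=\sigma(u^n((s-1/n)_+))$. The same moment bounds hold, so the laws of $u^n$ are tight in $C(\Pi_0)$.

Under any limit law, $\langle u(t)-u_0,\phi\rangle-\int_0^t\langle A(u),\phi''\rangle\,ds$ is a martingale with quadratic variation $\varepsilon\int_0^t\|\sigma(u)\phi\|_2^2\,ds$. This follows from continuity of $\sigma$ and the moment bounds. The martingale representation theorem [DPZ, Ch. 8] gives a martingale solution. This proves Theorem 3(1).

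## 6. Proof of Theorems 1 and 3(2)

We first recall the classical $L^1$ estimate, with its duality proof.

**Lemma 6.1.** Let $u,\tilde u\in E^{p,0}$ solve $\partial_tu=\Delta A(u)+f$ and $\partial_t\tilde u=\Delta A(\tilde u)+\tilde f$, with $f,\tilde f\in L^1(\Pi_0)$. Then $w=u-\tilde u$ satisfies
$$\|w(t)\|_1\le\|w(0)\|_1+\int_0^t\|f-\tilde f\|_1\,ds.$$

*Proof.* Fix $0<s<t$. On $\Pi_s$ we have $A(u)-A(\tilde u)=bw$ with $b\ge0$ continuous. Choose smooth $b_n$ with $1/n\le b_n-b\le2/n$. Given a smooth $\xi$ with $|\xi|\le1$, solve $\partial_t\phi+b_n\Delta\phi=0$ backwards from $\phi(t)=\xi$. Then $|\phi|\le1$ and $\iint b_n|\Delta\phi|^2\le\frac12\|\nabla\xi\|_2^2$. Testing with $\phi$ gives
$$\langle w(t),\xi\rangle\le\|w(s)\|_1+\int_s^t\|f-\tilde f\|_1+\iint w\,(b-b_n)\Delta\phi.$$
The last term is $O(n^{-1/2})$. Let $n\to\infty$, take the supremum over $\xi$, and let $s\to0$. ∎

Under (G), Jensen's inequality shows that two skeleton solutions with the same datum and control satisfy $\|w(t)\|_1\le\int_0^t|h|\,\varrho(\|w\|_1)\,ds$. By Osgood's lemma they coincide.

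It suffices to prove the LDP along every sequence $\varepsilon\to0$. The data then lie in a compact set, so Sections 4 and 5 give exponential tightness in $\mathcal X$.

For $u\in\mathcal X$ and $\phi\in C^\infty(\Pi_0)$ define
$$\mathcal L_u\phi=\langle u(T),\phi(T)\rangle-\langle u_0,\phi(0)\rangle-\int_0^T\big(\langle u,\partial_t\phi\rangle+\langle A(u),\Delta\phi\rangle\big)\,dt,$$
and let $\mathcal G_u\phi\in\mathcal H$ be the function $t\mapsto\langle g(u(t)),\phi(t)\rangle$. For white noise we identify $\mathcal H$ with $L^2(\Pi_0)$, so that $\mathcal G_u\phi=\sigma(u)\phi$. Both quantities are continuous in $u\in\mathcal X$.

The skeleton equation, including its initial condition, says that $\mathcal L_u\phi=(h,\mathcal G_u\phi)_{\mathcal H}$ for all $\phi$. By the Riesz representation theorem, in both settings,
$$I(u)=\sup_\phi J_\phi(u),\qquad J_\phi(u)=\mathcal L_u\phi-\tfrac12\|\mathcal G_u\phi\|_{\mathcal H}^2.$$
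In particular $I$ is lower semicontinuous. By (1.2),

$$\mathcal L_{u^\varepsilon}\phi=\langle u_0^\varepsilon-u_0,\phi(0)\rangle+\sqrt\varepsilon\int_0^T\mathcal G_{u^\varepsilon}\phi\cdot d\beta. \tag{6.1}$$

**Upper bound.** The exponential supermartingale associated with (6.1) gives
$$\limsup_{\varepsilon\to0}\varepsilon\log\mathbb E\,e^{J_\phi(u^\varepsilon)/\varepsilon}\le0.$$
If $F$ is compact and $a<\inf_FI$, finitely many open sets $\{J_\phi>a\}$ cover $F$. Chebyshev's inequality gives $\limsup\varepsilon\log\mathbb P(u^\varepsilon\in F)\le-a$. Exponential tightness extends this bound to closed sets.

**Lower bound.** We choose a bounded, continuous, nonanticipating map $H:\mathcal X\to\mathcal H$.

- For Theorem 1, fix $h\in\mathcal H$ and put $H(u)=h$.
- For Theorem 3, fix $\bar u$ with $I(\bar u)<\infty$. Put $f=\partial_t\bar u-\partial_x^2A(\bar u)\in L^2$ and $H(u)=f/\sigma(x,u)$.

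By Lemma 6.1 and the remark after it, the equation

$$\mathcal L_u\phi=(H(u),\mathcal G_u\phi)_{\mathcal H}\quad\text{for all }\phi \tag{6.2}$$

has at most one solution in $\mathcal X$. In the second case its forcing is the fixed function $f$, and $\bar u$ solves it. Define
$$\frac{d\tilde{\mathbb P}}{d\mathbb P}=\exp\Big(\varepsilon^{-1/2}\int_0^TH(u^\varepsilon)\cdot d\beta-\frac1{2\varepsilon}\|H(u^\varepsilon)\|_{\mathcal H}^2\Big).$$
If $\|H\|_{\mathcal H}^2\le N$, this density has second moment at most $e^{N/\varepsilon}$. Hence $\tilde{\mathbb P}(u^\varepsilon\notin\mathcal K_R)\le e^{(N-R)/(2\varepsilon)}$, and the tilted laws are tight in $\mathcal X$.

By Girsanov's theorem, $\tilde\beta=\beta-\varepsilon^{-1/2}\int_0^\cdot H(u^\varepsilon)\,dt$ is Brownian under $\tilde{\mathbb P}$. By (6.1),
$$\mathcal L_{u^\varepsilon}\phi-(H(u^\varepsilon),\mathcal G_{u^\varepsilon}\phi)_{\mathcal H}=o(1)+\sqrt\varepsilon\int_0^T\mathcal G_{u^\varepsilon}\phi\cdot d\tilde\beta.$$
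This tends to zero in $\tilde{\mathbb P}$-probability, since $\|\mathcal G_{u^\varepsilon}\phi\|_{\mathcal H}$ is tight. Using a countable dense set of $\phi$, we see that every limit law is concentrated on solutions of (6.2).

Thus (6.2) has exactly one solution $\bar u\in\mathcal X$, and $u^\varepsilon\to\bar u$ in $\tilde{\mathbb P}$-probability. In the first case this also proves that $u^h=\bar u$ exists. Moreover,
$$\varepsilon\log\frac{d\tilde{\mathbb P}}{d\mathbb P}=\sqrt\varepsilon\int_0^TH(u^\varepsilon)\cdot d\tilde\beta+\tfrac12\|H(u^\varepsilon)\|_{\mathcal H}^2\longrightarrow\tfrac12\|H(\bar u)\|_{\mathcal H}^2$$
in $\tilde{\mathbb P}$-probability. Every neighbourhood $O$ of $\bar u$ therefore satisfies
$$\liminf_{\varepsilon\to0}\varepsilon\log\mathbb P(u^\varepsilon\in O)\ge-\tfrac12\|H(\bar u)\|_{\mathcal H}^2.$$
This is the lower bound. Applied to the complement of $\mathcal K_R$, it gives $\{I<R\}\subset\mathcal K_R$, so $I$ is good. ∎

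**Remark 6.2.** For white noise, the LDP with the usual control rate function can fail when $\sigma$ vanishes, even if $\sigma$ is linear. Take $\sigma(r)=r$, $u_0=0$ and $T=1/2$. Then $u^\varepsilon\equiv0$ is a family of solutions. Define, for $|x|\le1/2$,
$$P=\frac{(t^4-x^2)_+}t,\qquad u=\Big(\frac{m-1}mP\Big)^{1/(m-1)},\qquad h=\Big(2+\frac3{m-1}\Big)\frac{\mathbf 1_{\{|x|<t^2\}}}t.$$
On $\{P>0\}$ we have $P_t-P_x^2=3P/t$ and $P_{xx}=-2/t$. The flux $(u^m)_x=uP_x$ is continuous. Hence $u$ is a nonzero continuous solution of $\partial_tu=\partial_x^2u^m+uh$ with $u(0)=0$. Since $h\in L^2(\Pi_0)$, this path has finite action, and the lower bound fails at it.

## 7. Proof of Theorem 2

**Step 1: exponential stability in $L^1$.** Let $u,\tilde u$ be entropy solutions with bounded data. Suppose first that $u_0\ge\tilde u_0$. By (1.2), $N_t=\int(u-\tilde u)(t)$ is a martingale. The contraction of [DGG1] gives $\mathbb E\|u(t)-\tilde u(t)\|_1\le\mathbb EN_t$, so $u\ge\tilde u$.

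It follows that $N=\|u-\tilde u\|_1$ and $d\langle N\rangle\le K^2\varepsilon N^2dt$. Thus $N=N_0\exp(M-\frac12\langle M\rangle)$ for a martingale $M$ with $\langle M\rangle_T\le K^2T\varepsilon$. For general data, compare both solutions with the one started from $u_0\vee\tilde u_0$. By (4.1), for $\lambda>0$,

$$\mathbb P\Big(\sup_t\|u-\tilde u\|_1>e^\lambda\|u_0-\tilde u_0\|_1\Big)\le2e^{-\lambda^2/(2K^2T\varepsilon)}. \tag{7.1}$$

**Step 2: the LDP in $\mathcal Y=C([0,T];L^1)$.** By (7.1), the solutions $u^{\varepsilon,n}$ with data $u_0^n$ converge in probability in $\mathcal Y$. Moreover, for each $\delta>0$,

$$\lim_{n\to\infty}\limsup_{\varepsilon\to0}\varepsilon\log\mathbb P(\|u^{\varepsilon,n}-u^\varepsilon\|_{\mathcal Y}>\delta)=-\infty. \tag{7.2}$$

By Lemma 6.1 and Gronwall's lemma, the skeleton solutions converge, with

$$\|u^{h,n}-u^h\|_{\mathcal Y}\le e^{K\sqrt T\|h\|_{\mathcal H}}\|u_0^n-u_0\|_1. \tag{7.3}$$

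Each map $h\mapsto u^{h,n}$ is continuous on balls of $\mathcal H$ with the weak topology. Indeed, its range is relatively compact by Theorem 1, the skeleton equation passes to the limit, and its solution is unique. By (7.3), the same holds for $h\mapsto u^h$. So the level sets $\{I\le a\}=\{u^h:\frac12\|h\|_{\mathcal H}^2\le a\}$ are compact in $\mathcal Y$.

Theorem 1 for large fixed $n$, together with (7.2) and (7.3), gives
$$\liminf\varepsilon\log\mathbb P(\|u^\varepsilon-u^h\|_{\mathcal Y}<\delta)\ge-\tfrac12\|h\|_{\mathcal H}^2,$$
$$\limsup\varepsilon\log\mathbb P\big(\operatorname{dist}_{\mathcal Y}(u^\varepsilon,\{I\le a\})\ge\delta\big)\le-a.$$
This is the LDP in $\mathcal Y$ in its Freidlin–Wentzell form.

**Step 3: smoothing, uniformly in $n$.** Write $u=u^{\varepsilon,n}$. Apply (7.1) with $\tilde u_0=0$, and Lemma 4.1 to $\tilde u$. This gives $\sup_t\|u\|_1\le C_R$, $R$-surely.

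Put $w=(|u|-1)_+$ and $X=1+\|w\|_2^2$. The process $X$ is continuous. By (4.3), and (1.3) with $\varphi\in C_c^1(0,T)$, the process
$$X_t+K^{-1}\int_0^t\|\nabla w\|_2^2\,ds-C\int_0^tX\,ds-N_t$$
is nonincreasing, for a local martingale $N$ with $d\langle N\rangle\le C\varepsilon X^2dt$.

Nash's inequality reads $\|w\|_2^{2+4/d}\le C\|w\|_{H^1}^2\|w\|_1^{4/d}$. With the $L^1$ bound, it gives $\|\nabla w\|_2^2\ge c_RX^{1+2/d}-CX$. By (4.2), $M=\int dN/X$ is $R$-surely bounded by $C_R$. Itô's formula shows that $\xi=\log X-M$ then satisfies
$$d\xi\le(C-c_Re^{2\xi/d})\,dt.$$
This bounds $\xi$, and hence $X$, on $[\tau,T]$ independently of $X_0$.

Lemma 4.2 and the proof of Proposition 4.4 now give bounds and moduli on every $\Pi_\tau$, uniformly in $n$. Under (R) they give $C^{\alpha_*}$ bounds. The paths obeying these bounds form a closed set $\mathcal C_R\subset\mathcal Y$. Letting $n\to\infty$, we get $u^\varepsilon\in\mathcal C_R$, $R$-surely.

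**Step 4: strengthening the topology.** Let $\mathcal X$ be $E^{1,0}$, or $E^{1,\alpha}$ with $\alpha<\alpha_*$ under (R). By Arzelà–Ascoli, $\mathcal X$ and $\mathcal Y$ induce the same topology on $\mathcal C_R$. The lower bound in $\mathcal Y$ gives $\{I<R\}\subset\mathcal C_R$, so $I$ is good on $\mathcal X$.

If $F\subset\mathcal X$ is closed, then $F\cap\mathcal C_R$ is closed in $\mathcal Y$. If $O\subset\mathcal X$ is open, then $O\cup(\mathcal Y\setminus\mathcal C_R)$ is open in $\mathcal Y$. Apply Step 2 to these sets and let $R\to\infty$. ∎
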